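\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\bchi{\bar{\chi}}
\def\bpi{\bar{\pi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\title{Dirichlet's unit theorem and Selmer varieties\\
of punctured elliptic curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The non-abelian method of Chabauty deduces the finiteness of integral
points on a hyperbolic curve from an inequality between the dimensions
of a global and a local Selmer variety. For an elliptic curve with
complex multiplication, punctured at the origin, Kim \cite{kim} obtained
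such an inequality from the main conjecture of Iwasawa theory. The
purpose of this note is to obtain it from the unit theorem and the
finiteness of the class number.

Let $E/\Q$ be an elliptic curve with complex multiplication by the
imaginary quadratic field $K$. Let $X$ be the complement of the origin in
$E$, and $\cX$ the complement of the zero section in a minimal
Weierstrass model. Fix a finite set $S$ of places containing $\infty$ and
the primes of bad reduction, a point $b\in\cX(\Z_S)$, and a prime
$p\notin S$ that splits in $K$ as $\pi\bpi$. Put
$\G=\Gal(\bar\Q/\Q)$ and $\G_p=\Gal(\bar\Q_p/\Q_p)$. The
$\Q_p$-pro-unipotent fundamental group $U$ of $(X_{\bar\Q},b)$ has a
$\G$-equivariant quotient $W$, introduced in \cite{kim} and recalled in
section 1. We write $W=W^1\supset W^2\supset\cdots$ for its descending
central series and $W_n=W/W^{n+1}$. The result to be proved is the main
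theorem of \cite{kim}.

\begin{thm}[Kim]\label{main}
For every sufficiently large $n$,
$$\dim H^1_f(\G,W_n)<\dim H^1_f(\G_p,W_n).$$
\end{thm}

As explained there, this implies that $\cX(\Z_S)$ is finite.

The right-hand side is $2n-2$. The left-hand side is bounded by means of
the cohomology of the characters $\ep\chi^k$ of $\Gal(\bar\Q/K)$, where
$\ep$ is the cyclotomic character and $\chi$ gives the action on the
$\pi$-power torsion of $E$. The real task is to show that the $H^1$ of
$\ep\chi^k$ has dimension at most one for almost all $k$.

Kim turns this into the vanishing of an $H^2$ by the global Euler
characteristic formula. Local duality and Poitou--Tate duality then lead
to an unramified Iwasawa module, and Rubin's theorem \cite{rubin} supplies
a $p$-adic $L$-function as an annihilator. Coates and Kim \cite{CK} saw
that any non-zero annihilator will do. For elliptic curves, therefore,
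Rubin's theorem can be replaced by Iwasawa's theorem that the module is
torsion (\cite{iwasawa}, Theorem 5), as in Dogra's treatment
(\cite{dogra}, section 6). This is the simplest earlier proof that we
know. The recent results of Martin \cite{martin} and Zehavi \cite{zehavi}
on the full unipotent fundamental group also bound an $H^2$ through a
torsion Iwasawa module.

Here we work with $H^1$ alone. The characters $\ep\chi^k$ lie in
finitely many one-parameter $p$-adic families. Each family also contains
a character $\ep\psi$, with $\psi$ of finite order, whose $H^1$ is a
one-dimensional eigenspace of units in a number field. Cocycles are the
solutions of linear equations whose coefficients are power series in the
parameter, so the bound at this one point spreads to all but finitely
many points. The global estimate thus needs no $H^2$, Euler
characteristic formula, duality theorem, class field theory, or control
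of class groups in a tower.

The reduction to the characters $\ep\chi^k$ follows \cite{kim}, and we
repeat it for completeness. The two tools used afterwards are old ones.
The computation for $\ep\psi$ rests on the equivariant form of the unit
theorem, which goes back to Herbrand (see \cite{tate}, Chapter I).
Specialization and semi-continuity are familiar in the Galois cohomology
of families (see \cite{greenberg}, \cite{bellaiche}), and our linear
equations are a profinite form of those of Fox \cite{fox}. What this note
contributes is the observation that these two tools suffice for the
theorem.

\medskip

A remark on notation: $T=S\cup\{p\}$, and $\G_T=\Gal(\Q_T/\Q)$, where
$\Q_T$ is the maximal extension of $\Q$ unramified outside $T$. Note that
$T$ includes the infinite place. All characters and cocycles are
continuous.

\section{The quotient $W$ and its graded pieces}

Since $p$ splits in $K$, the rational Tate module of $E$ is a sum of two
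lines,
$$V=V_{\pi}\oplus V_{\bpi}.$$
The group $N=\Gal(\bar\Q/K)$ acts on them by characters
$\chi,\bchi:N\to\Z_p^*$, with $\chi\bchi=\ep$ by the Weil pairing, and the
elements of $\G$ outside $N$ interchange them. In particular,
$K\subset\Q(E[p^\infty])\subset\Q_T$. Put $N_T=\Gal(\Q_T/K)$.

The Lie algebra $L$ of $U$ is the completed free Lie algebra on two
elements $e,f$ lifting bases of $V_\pi$ and $V_{\bpi}$. Write
$L=\prod L_{i,j}$, where $L_{i,j}$ has degree $i$ in $e$ and $j$ in $f$,
and consider the ideal
$$I=\prod_{i,j\geq 2}L_{i,j}.$$
A non-zero Lie monomial of degree at least two involves both letters.
So for $g\in N$, every term of $ge$ involves $e$ and every term of $gf$
involves $f$, and $g$ lowers neither degree. For $g\notin N$ the same is
true after exchanging the two degrees. Hence $I$ is stable under $\G$. By
definition, $W$ is the quotient of $U$ with Lie algebra $L/I$.

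Let $V_i=W^i/W^{i+1}$. Then $V_1=V$ and $V_2=\wedge^2V=\Q_p(1)$. For
$i\geq3$, the space $V_i$ is the sum of the two lines $L_{i-1,1}$ and
$L_{1,i-1}$, spanned by $\ad(e)^{i-1}f$ and $\ad(f)^{i-1}e$. In $V_i$,
the group $N$ acts on the first line by $\chi^{i-1}\bchi=\ep\chi^{i-2}$,
and the elements outside $N$ interchange the lines. Therefore,
\begin{equation}\label{ind}
V_i\simeq\Ind_{N_T}^{\G_T}\Q_p(\ep\chi^{i-2})\qquad(i\geq3).
\end{equation}

\section{The global and local Selmer varieties}

We use two general facts from the construction of Selmer varieties. They
hold for every equivariant quotient of $U$, with or without complex
multiplication. Such a quotient is unramified outside $T$ and
crystalline at $p$, and its $i$-th graded piece is pure of weight $-i$
(\cite{kim2}, section 2).

First, $H^1(\G_T,W_n)$ is an affine scheme of finite type over $\Q_p$, and
the non-empty fibers of $H^1(\G_T,W_n)\to H^1(\G_T,W_{n-1})$ are orbits
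of the finite-dimensional vector group $H^1(\G_T,V_n)$ (\cite{kim1},
section 1). The global Selmer variety $H^1_f(\G,W_n)$ is the subscheme
of classes that are crystalline at $p$. Thus,
\begin{equation}\label{global}
\dim H^1_f(\G,W_n)\leq\sum_{i=1}^n\dim H^1(\G_T,V_i).
\end{equation}

Second, the non-abelian Bloch--Kato logarithm identifies the local Selmer
variety $H^1_f(\G_p,W_n)$, which classifies crystalline torsors, with
$D_{dR}(W_n)/F^0$ (\cite{betts}, Proposition 3.1.10). Its dimension is
therefore
$$\sum_{i=1}^n\dim D_{dR}(V_i)/F^0.$$
The terms $i=1$ and $i=2$ are both equal to $1$. For $i\geq3$, the bracket
makes $V_i$ a quotient of $V^{\otimes(i-2)}(1)$. Since $F^1D_{dR}(V)=0$,
we get $F^0D_{dR}(V_i)=0$, and the $i$-th term is $2$. Hence,
\begin{equation}\label{local}
\dim H^1_f(\G_p,W_n)=2n-2\qquad(n\geq2).
\end{equation}

\section{Proof of the theorem}

It is enough to establish the following.

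\begin{claim}\label{key}
For all but finitely many integers $k\geq1$,
$$\dim H^1(N_T,\Q_p(\ep\chi^k))\leq1.$$
\end{claim}

Indeed, (\ref{ind}) and Shapiro's lemma then give
$\dim H^1(\G_T,V_i)\leq1$ for almost all $i$. By (\ref{global}), there is
a constant $C$ such that
$$\dim H^1_f(\G,W_n)\leq n+C$$
for all $n$. Comparison with (\ref{local}) proves Theorem \ref{main}.

We will deduce Claim \ref{key} from two further statements. For a place
$v$ of $K$, let $N_v\subset N_T$ be a decomposition group.

\begin{claim}\label{units}
Let $\Phi$ be a finite extension of $\Q_p$, and let $\psi:N_T\to\Phi^*$ be
a character of finite order that is non-trivial on $N_v$ for every finite
place $v$ above $T$. Then
$$\dim_\Phi H^1(N_T,\Phi(\ep\psi))=1.$$
\end{claim}

\begin{claim}\label{semi}
Let $\La=\Z_p[[t]]$ and let $\rho:N_T\to\La^*$ be a character. For
$z\in\bar\Q_p$ with $|z|<1$, let $\rho_z:N_T\to\Q_p(z)^*$ be its value at
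$t=z$, and let $d(z)$ be the dimension over $\Q_p(z)$ of the space of
cocycles $Z^1(N_T,\rho_z)$. Then for any given $z_0$, we have
$$d(z)\leq d(z_0)$$
for all but finitely many $z$.
\end{claim}

\noindent{\em Proof of Claim \ref{key}.}
Put $u=1+p$, or $u=5$ if $p=2$, so that $\Z_p^*=\mu\times u^{\Z_p}$ with
$\mu$ finite. Accordingly, write
$$\chi=\omega u^a,\qquad \omega:N_T\to\mu,\quad a:N_T\to\Z_p.$$
An elliptic curve has only finitely many torsion points over a finite
extension of $\Q_\ell$ (\cite{silverman}, VII.6.3), so $\chi(N_v)$ is
infinite for every finite place $v$. Thus there is a $g_v\in N_v$ with
$a(g_v)\neq0$, and after raising it to a power we may assume that
$\omega(g_v)=1$. Choose a root of unity $\zeta$ whose order is a power of
$p$ so large that $\zeta^{a(g_v)}\neq1$ for all of the finitely many
finite places $v$ above $T$.

Fix a residue class $j$ modulo $|\mu|$ and consider the character
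$$\rho=\ep\,\omega^j(1+t)^a:N_T\to\La^*.$$
Its value at $t=\zeta-1$ is $\ep\psi$, where $\psi=\omega^j\zeta^a$ has
finite order and $\psi(g_v)\neq1$ for each of these places. Its value at
$t=u^k-1$, for $k\geq1$ in the class $j$, is $\ep\chi^k$. All these
values have negative weight, so they are non-trivial and their
coboundaries form a line. Claim \ref{units} now gives $d(\zeta-1)=2$. The
points $u^k-1$ are distinct, so Claim \ref{semi} gives
$$\dim H^1(N_T,\Q_p(\ep\chi^k))=d(u^k-1)-1\leq1$$
for almost all $k$ in the class $j$. There are only finitely many
classes. \hfill$\Box$

\medskip

\noindent{\em Proof of Claim \ref{units}.}
Let $M/K$ be the finite extension cut out by $\psi$, let
$\Delta=\Gal(M/K)$, and let $R$ be the ring of $T$-integers of $M$.
Kummer theory gives $\Delta$-equivariant exact sequences of finite groups
$$0\to R^*/(R^*)^{p^m}\to H^1(\Gal(\Q_T/M),\mu_{p^m})
\to\Pic(R)[p^m]\to0.$$
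The transition maps on the right are multiplication by $p$, and $\Pic(R)$
is finite, so the right-hand terms have inverse limit zero. Hence
$H^1(\Gal(\Q_T/M),\Q_p(1))=R^*\otimes\Q_p$. Since $\Delta$ is finite,
restriction to $M$ yields
$$H^1(N_T,\Phi(\ep\psi))\simeq(R^*\otimes\Phi(\psi))^\Delta.$$

By the unit theorem, the logarithms of the absolute values identify
$R^*\otimes\R$ with the hyperplane of sum zero in the permutation
representation of $\Delta$ on the places of $M$ above $T$. Rational
representations of $\Delta$ are determined by their traces, so
$$(R^*\otimes\Q)\oplus\Q\simeq\bigoplus_{v}\Q[\Delta/\Delta_v],$$
where $v$ runs over the places of $K$ above $T$ and $\Delta_v$ is the
image of $N_v$. Tensor with $\Phi(\psi)$ and take invariants. The summand
$\Q$ contributes nothing, because $\psi\neq1$. A place $v$ contributes
one dimension if $\psi(\Delta_v)=1$, and nothing otherwise. By
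hypothesis no finite place contributes, while $K$ has exactly one
infinite place, and there $\Delta_v=1$. \hfill$\Box$

\medskip

\noindent{\em Proof of Claim \ref{semi}.}
We first replace $N_T$ by a finitely generated group. Let $H$ be the
kernel of the reduction of $\rho$ modulo $(p,t)$, an open normal subgroup
of $N_T$. Let $P$ be the maximal pro-$p$ quotient of $H$, and put
$\Pi=N_T/\ker(H\to P)$. By Hermite's theorem, a number field has only
finitely many extensions of degree $p$ unramified outside $T$. So
$\Hom(P,\Z/p)$ is finite, and $P$ is topologically finitely generated by
Burnside's basis theorem. Hence $\Pi$ has finitely many topological
generators $g_1,\ldots,g_m$. The character $\rho$ factors through $\Pi$,
since $\rho(H)$ is pro-$p$. So does every cocycle $c$ for every $\rho_z$,
since the homomorphism
$$g\mapsto\begin{pmatrix}\rho_z(g)&c(g)\\0&1\end{pmatrix}$$
also maps $H$ onto a pro-$p$ group.

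Next we find the equations satisfied by the values $c(g_i)$. Form the
profinite group $\La^m\rtimes\Pi$, with $\Pi$ acting through $\rho$. Let
$\tilde\Pi$ be the closed subgroup generated by the elements
$(\delta_i,g_i)$, where $\delta_1,\ldots,\delta_m$ is the standard basis
of $\La^m$. It maps onto $\Pi$ with kernel $J=\tilde\Pi\cap\La^m$. For
$x\in\Q_p(z)^m$, the function
$$(\lambda,g)\mapsto\sum_i\lambda_i(z)x_i$$
is a cocycle on $\tilde\Pi$ for $\rho_z$, and it is the only one taking the
values $x_i$ on the generators $(\delta_i,g_i)$. It descends to $\Pi$
exactly when it vanishes on $J$. Therefore,
$$Z^1(N_T,\rho_z)\simeq\Big\{x\in\Q_p(z)^m\ :\
\sum_i\lambda_i(z)x_i=0\ \text{ for all }\lambda\in J\Big\}.$$

The set $J\subset\La^m$ does not depend on $z$. At $z_0$ this linear
system has rank $m-d(z_0)$, so it has a minor $D\in\La$ of that size with
$D(z_0)\neq0$. (Take $D=1$ if the rank is zero.) By the Weierstrass
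preparation theorem, $D$ has only finitely many zeros in the disc
$|z|<1$. At every other point the rank is at least $m-d(z_0)$, that is,
$d(z)\leq d(z_0)$. \hfill$\Box$

\medskip

This completes the proof of Theorem \ref{main}.

\medskip

\noindent{\em Remark.}
Kim adds a conditional refinement (\cite{kim}, Theorem 0.2). Let
$G=\Gal(K(E[\pi^\infty])/K)$, let $\cL\in\Z_p[[G]]$ be the $p$-adic
$L$-function, and put $r=\dim H^1_f(\G,V)$ and $s=|S|$. If
$\chi^{-k}(\cL)\neq0$ for all $k\geq1$, and likewise for $\bpi$, then the
inequality holds for $n\geq r+s+1$. The hypothesis itself concerns $\cL$,
so a link between $\cL$ and cohomology is needed, and we claim no
simplification of this part. For the reader's convenience, here is Kim's
deduction in our notation.

For $k\geq1$, the character $\chi^{-k}$ is non-trivial on $N_v$ at every
finite place. The Euler characteristic formula and Poitou--Tate duality
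then give
$$\dim H^1(N_T,\Q_p(\ep\chi^k))=1+\dim B_k,$$
where $B_k\subset H^1(N_T,\Q_p(\chi^{-k}))$ consists of the classes that
are locally trivial above $T$. As $H^1(G,\Q_p(\chi^{-k}))=0$, restriction
embeds $B_k$ in $\Hom_G(A,\Q_p(\chi^{-k}))$, where $A$ is the Galois group
of the maximal unramified abelian pro-$p$ extension of $K(E[\pi^\infty])$
split above $T$. By \cite{rubin}, $\cL$ annihilates $A\otimes\Q$, so the
hypothesis forces $B_k=0$. Thus Claim \ref{key} holds without exceptions.
If the crystalline condition is retained in the first two terms of
(\ref{global}), they become $r$ and $\dim(\Z_S^*\otimes\Q_p)=s-1$. So the
global dimension is at most $r+s+n-3$, which is less than $2n-2$ in the
stated range.

\end{document}
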